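\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Diameter Perfect Lee Codes of Distance 6 Exist Only\\ in Dimensions 1, 2, 3 and 11}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etzion's problem on diameter perfect Lee codes is the counterpart of the Golomb--Welch conjecture for even minimum distance. It is solved here for distance 6, the distance at which both known sporadic codes occur. Such a code exists in $\Z^n$ if and only if $n\in\{1,2,3,11\}$. Neither linearity nor periodicity is assumed. In dimension 11 the only periodic code is the one given by the ternary Golay code. In the positive direction, linear 2-quasi-perfect Lee codes of packing density greater than $2/3$ are constructed in arbitrarily large dimensions. The density of the earlier families tends to $1/2$.
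\end{abstract}

\section{Introduction}\label{sec:intro}

The conjecture of Golomb and Welch \cite{GW} asserts that $\Z^n$ has no perfect Lee code of radius $r\geq2$ when $n\geq3$. Its first fifty years are surveyed by Horak and Kim in \cite{HK}. Leung and Zhou \cite{LZ} proved it for linear codes of radius 2. Recently, Chen, Huang and Luo proved it for all linear codes in \cite{CHL1} and for arbitrary codes in \cite{CHL2}. It remains to be understood which codes come closest to being perfect, and two substitutes have been studied.

The first one is the class of \textsl{diameter perfect} codes of Ahlswede \textsl{et al.} \cite{AAK}, for which the sphere packing bound is replaced by the code--anticode bound. For odd distance $d$ these are the perfect codes, but for even $d$ the problem is a new one. Etzion \cite{Etzion} constructed codes with $d=4$ and asked whether any exists with $d>4$ and $n\geq3$, apart from the one with $(n,d)=(3,6)$. Horak and AlBdaiwi \cite{HA} conjectured that there is none. Zhang and Ge \cite{ZG} found a second exception, $(n,d)=(11,6)$, and proved that for $n\geq 3$ a \textsl{linear} code of distance 6 requires $n=3$ or $n=11$.

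The second substitute is the class of \textsl{quasi-perfect} codes. Camarero and Mart\'{\i}nez \cite{CM} obtained 2-quasi-perfect Lee codes of arbitrarily large dimension from Cayley graphs over the Gaussian integers. Further families are due to Mesnager \textsl{et al.} \cite{MTQ} and Satake \cite{Satake}. Xu and Zhou \cite[Problem 4.2]{XZ} observed that the packing density of the known constructions tends to $1/2$, and asked for better bounds.

The two notions meet at distance 6, since a 2-quasi-perfect code whose words have even weight is diameter perfect. The main result of this paper determines the dimensions in which such codes exist, with no algebraic hypothesis.

\begin{theorem}\label{thm:main}
For $n\geq1$ the following are equivalent.
\begin{enumerate}
\item There is a diameter perfect Lee code of distance 6 in $\Z^n$.
\item There is a 2-quasi-perfect Lee code in $\Z^n$ all of whose words have even weight.
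\item $n\in\{1,2,3,11\}$.
\end{enumerate}
Moreover, up to isometries of $\Z^{11}$, there is exactly one periodic diameter perfect code of distance 6 in $\Z^{11}$.
\end{theorem}

The four codes are known \cite{Etzion,ZG}, and they are recalled next.

\begin{example}\label{ex:codes}
Take the words $y$ of even weight that satisfy the following condition.
\begin{itemize}
\item For $n=1,2$: $y\equiv0\pmod 3$.
\item For $n=3$: $y_1+7y_2+8y_3\equiv0\pmod{19}$.
\item For $n=11$: $y$ modulo 3 lies in the ternary Golay code.
\end{itemize}
\end{example}

When words of odd weight are allowed, the density $1/2$ can be surpassed.

\begin{theorem}\label{thm:dense}
For every prime power $q\equiv1\pmod 6$, $q\geq13$, there is a linear 2-quasi-perfect Lee code of index $3(q^2-1)$ in $\Z^q$. Its packing density is
$$\frac{2q^2+2q+1}{3(q^2-1)}>\frac23.$$
\end{theorem}

Several ingredients are borrowed. The reduction of products of power sums modulo 3 and 5 comes from \cite{LZ}, and the three products used below are those of \cite{ZG}. Invariant means are used as in \cite{CHL2}. The linear proof in \cite{ZG} relies on symmetries of the finite group $\Z^n/\C$ that a general code does not have. They are replaced by two new estimates, a pointwise dichotomy (Lemma~\ref{lem:dichotomy}) and an inequality between successive dilations (Lemma~\ref{lem:doubling}). The resulting proof is short and needs no computer search.

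Theorem~\ref{thm:dense} uses the Sidon set of Bose \cite{Bose}. The idea of adding a coordinate modulo 3 and excluding triangles by a quadratic non-residue appears in the work of Allen \textsl{et al.} \cite{AKSV} on graphs without triangles and $K_{2,3}$.

Section~\ref{sec:tilings} turns a diameter perfect code into a tiling. Section~\ref{sec:moments} computes the moments and congruences of that tiling, and Section~\ref{sec:dimensions} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}, which is independent of the previous two. Section~\ref{sec:discussion} states what is left open.

\section{Codes and Tilings}\label{sec:tilings}

A \textsl{code} is any subset $\C\subset\Z^n$. The weight of a word is $|y|=\sum_j|y_j|$, and the distance between $y$ and $y'$ is $|y-y'|$. A word is \textsl{even} or \textsl{odd} according to its weight, and $D_n$ is the lattice of even words. The Lee sphere $B_r^n$ consists of the words of weight at most $r$, and $|B_2^n|=2n^2+2n+1$. A code is \textsl{2-quasi-perfect} if its minimum distance is 5 or 6 and its covering radius is 3. It is \textsl{periodic} if it is invariant under a subgroup of finite index. Codes over $\Z_p^n$ lift to periodic codes.

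The following notation is fixed until the end of Section~\ref{sec:dimensions}:
\begin{gather*}
S=\{\pm e_1,\dotsc,\pm e_n\},\quad T=\{y\mid |y|\in\{0,2\}\},\\
N=2n,\quad a=N-2,\quad h=|T|=\tfrac12N^2+1.
\end{gather*}
Since $h=2n^2+1$, it is divisible neither by 2 nor by 5. It is coprime to 3 exactly when $3\mid n$. The indicator functions of $\C$, of the even words and of the odd words are denoted by $f$, $E$ and $O$.

For $s\in S$, the \textsl{double sphere} $B_2^n\cup(s+B_2^n)$ is the disjoint union of $T$ and $s+T$. It has diameter 5, so a code of distance 6 has density at most $1/(2h)$. Here density means the limiting proportion of codewords in the cubes $[-L,L]^n$.

\begin{definition}
A code is \textsl{diameter perfect of distance 6} if its distinct words are at distance at least 6 and its density is $1/(2h)$.
\end{definition}

In \cite{HA,ZG} the code is required to be a transversal of a tiling by double spheres. That condition implies ours, and the codes of Example~\ref{ex:codes} satisfy it. Hence Theorem~\ref{thm:main} holds for both definitions.

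For a bounded function $g$ on $\Z^n$, let $\M(g)$ be $2h$ times the limit of its averages over $[-L,L]^n$ along a fixed free ultrafilter. Then $\M$ is linear, positive and invariant under translations, and $\M(E)=\M(O)=h$. The \textsl{mass} of a set is the value of $\M$ on its indicator.

A set of mass zero misses arbitrarily large cubes, since otherwise finitely many of its translates would cover $\Z^n$. Suppose that a condition on a bounded neighbourhood of $y$ holds for all $y$ outside such a set. Translate $\C$ by even words so that those cubes exhaust $\Z^n$, and extract a pointwise convergent subsequence. The resulting \textsl{limit code} satisfies the condition everywhere. It also keeps every local condition that held everywhere for $\C$. If $\C$ is periodic, the exceptional set is periodic and hence already empty.

\begin{definition}
A code $\C\subset D_n$ is a \textsl{tiling} if the sets $c+T$, $c\in\C$, partition $D_n$.
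\end{definition}

\begin{lemma}\label{lem:reduction}
A code $\C\subset D_n$ is a tiling if and only if it is 2-quasi-perfect, and then it is diameter perfect. Conversely, every diameter perfect code of distance 6 has a limit code that is a translate of a tiling. If it is periodic, it is itself such a translate.
\end{lemma}

\begin{proof}
The set $T-T$ consists of the even words of weight at most 4. Thus the sets $c+T$ are disjoint exactly when the minimum distance is at least 6. They cover $D_n$ exactly when the covering radius is at most 3. In a tiling, a word at distance 4 from a codeword is within distance 2 of another one, so the minimum distance is 6 and the covering radius is 3. A tiling has density $1/(2h)$.

Now let $\C$ be diameter perfect and put $g(y)=|\C\cap(y+T)|$. For $s\in S$ the integer $1-g(y)-g(y+s)$ is nonnegative. Its mean is $2h-2h\M(f)=0$. In a limit code it vanishes for all $y$ and $s$, so $g=E$ or $g=O$. Since $f\leq g$, the claim follows.
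\end{proof}

The codes of Example~\ref{ex:codes} are tilings. For $n=3$, the 19 words of $T$ have different syndromes modulo 19. For the others, reduction modulo 3 identifies $D_n/3D_n$ with $\F_3^n$ and maps $T$ bijectively onto the Hamming sphere of radius 2. Therefore, \textsl{the tilings invariant under $3D_n$ correspond exactly to the perfect ternary codes of radius 2}.

\section{Moments and Congruences of a Tiling}\label{sec:moments}

From here to the end of Section~\ref{sec:dimensions}, $\C$ is a tiling. For $m\geq1$ define the operators
$$X_mg(y)=\sum_{s\in S}g(y+ms),\quad T_mg(y)=\sum_{v\in T}g(y+mv).$$
They commute, and $\M(g\cdot X_mg')=\M(X_mg\cdot g')$. Put
$$x_m=X_mf.$$
The tiling condition is $T_1f=E$. It gives $\M(f)=1$ and $\M(x_m)=N$.

The next lemma is a case of the dilation lemma for tilings \cite{Tijdeman,HK}.

\begin{lemma}\label{lem:dilation}
If $m$ is coprime to $h$, then $x_m$ takes values in $\{0,1\}$, $fx_{2m}=0$, and
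\begin{equation}\label{eq:square}
X_m^2f=2E-x_{2m}+af.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $T_mf=E$ and let $\ell\nmid h$ be a prime. By the Frobenius congruence,
$$T_{m\ell}f\equiv T_m^\ell f=h^{\ell-1}E\equiv E\pmod\ell.$$
Hence $T_{m\ell}f-E\geq0$. The operator $T_1$ sends this function to $T_{m\ell}E-hE=0$, so the function vanishes. By induction, $T_mf=E$ for all $m$ coprime to $h$.

In particular, no two codewords differ by $m(s-s')$ with $s\neq s'$ in $S$. This gives the first two claims. The third follows from $X_m^2=2T_m-X_{2m}+a$.
\end{proof}

The proof of Theorem~\ref{thm:main} studies the nonnegative integer functions
$$P_m=X_mX_{2m}f,\quad Q=X_1X_4f,\quad R=X_1X_5f,$$
where $m$ is a power of 2. Write $P=P_1$. Each of them has mean $N^2$. The functions $P$ and $Q$ vanish on even words, while $P_2$ and $R$ vanish on odd words. Define also
$$\beta_m=\M(x_{2m}x_{4m})=\M(fP_{2m}),\qquad 0\leq\beta_m\leq N.$$

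\begin{lemma}\label{lem:moments}
For every power of two $m$,
\begin{gather}
\M(P_m^2)=3N^2-4N+\beta_m,\label{eq:PP}\\
3N^2-4N\leq\M(Q^2)\leq3N^2-3N,\label{eq:QQ}\\
\M(PQ)=2N^2-N+a\beta_1.\label{eq:PQ}
\end{gather}
\end{lemma}

\begin{proof}
Let $i$ and $j$ be coprime to $h$. By Lemma~\ref{lem:dilation},
\begin{align*}
\M\bigl((X_iX_jf)^2\bigr)&=\M(X_i^2f\cdot X_j^2f)\\
&=4h-4N+4a+a^2+\M(x_{2i}x_{2j})\\
&=3N^2-4N+\M(x_{2i}x_{2j}).
\end{align*}
The last term lies between 0 and $N$. This proves \eqref{eq:PP} and \eqref{eq:QQ}. Next,
$$\M(PQ)=\M(X_1^2f\cdot P_2)=2N^2-\M(x_2P_2)+a\beta_1,$$
and $\M(x_2P_2)=\M(x_4\cdot X_2^2f)=2N-N$.
\end{proof}

\begin{lemma}\label{lem:congruences}
Modulo 3, for every power of two $m$,
\begin{equation}\label{eq:mod3}
P_m+x_{3m}\equiv2X_mE+ax_m,
\end{equation}
where $X_1E=NO$ and $X_mE=NE$ for even $m$. Modulo 5,
\begin{align}
Q+x_5&\equiv(2N^3-2N)O-2aP+a(a+1)x_1,\label{eq:Q5}\\
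R&\equiv\kappa E+P_2-3ax_4\notag\\
&\qquad-a(3a+1)x_2+a^2(a+3)f,\label{eq:R5}
\end{align}
where $\kappa=2N^4-2N^2-2N-2a(a+1)$.
\end{lemma}

\begin{proof}
For \eqref{eq:mod3}, apply $X_m$ to \eqref{eq:square} and use $X_m^3\equiv X_{3m}\pmod 3$. Repeated use of \eqref{eq:square} with $m=1,2$ gives
\begin{align}
X_1^2x_2&=(2N-2)E+x_4+ax_2-af,\label{eq:XP}\\
X_1^2x_4&=2NE-P_2+ax_4,\notag\\
X_1^4f&=(2N^2-2)E-x_4-2ax_2+a(a+1)f.\notag
\end{align}
Apply $X_1$ and $X_1^2$ to the last identity. Since $X_1^5\equiv X_5\pmod 5$, the results are congruent to $x_5$ and to $R$. These are \eqref{eq:Q5} and \eqref{eq:R5}.
\end{proof}

An odd word $y$ with $x_1(y)=0$ is called a \textsl{hole}. The holes have mass $h-N$.

\begin{lemma}\label{lem:local}
If $x_1(y)=1$, then $P(y)=1$ and $x_3(y)=0$. At a hole,
$$x_3\leq P\qquad\text{and}\qquad 2P-x_3\leq N.$$
\end{lemma}

\begin{proof}
One has $P(y)=x_1(y)+x_3(y)+k$, where $k$ counts the codewords $y+2s+t$ with $s,t\in S$ and $t\neq\pm s$. A word adjacent to a codeword has no codeword at distance 3, which gives the first claim.

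Let $y+v$ and $y+v'$ be different codewords with $|v|=|v'|=3$. Since $|v-v'|\geq6$, no coordinate has the same nonzero sign in $v$ and $v'$. A word $3s$ occupies one of the $N$ signed coordinates, and a word $2s+t$ occupies two. Hence $x_3(y)+2k\leq N$.
\end{proof}

\section{Dimension of a Tiling}\label{sec:dimensions}

The argument depends on the residue of $n$ modulo 3. In each case an inequality is proved at every word and then averaged.

\subsection{Case $n\equiv1\pmod 3$}

\begin{proposition}\label{prop:one}
If $n\equiv1\pmod 3$, then $n=1$.
\end{proposition}

\begin{proof}
By \eqref{eq:mod3}, $P+x_3\equiv1\pmod 3$ on odd words. The product $(P-1)(P-4)$ is always at least $-2$, and it is nonnegative when $P\equiv1\pmod 3$. Thus $(P-1)(P-4)\geq-2x_3$ on odd words. By \eqref{eq:PP}, the mean of this inequality is $\beta_1-4N+4\geq-2N$. Since $\beta_1\leq N$, it follows that $N\leq4$.
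\end{proof}

\subsection{Case $n\equiv2\pmod 3$}

Define
$$Z=P-2O+x_1,\qquad D=Z+x_3.$$
By Lemma~\ref{lem:local}, both functions vanish outside the holes. At a hole, \eqref{eq:mod3} shows that $D=P+x_3-2$ is a multiple of 3, so it is nonnegative. In particular $P\geq1$ there. The means are
\begin{gather}
\M(D)=2N-2,\label{eq:D}\\
\M\bigl((P-1)(P-2)O\bigr)=N^2-4N+2+\beta_1.\label{eq:D2}
\end{gather}
The first one is linear in $N$ and the second one is quadratic, so $P$ must take some large values. The next lemma shows that only the largest is possible. A hole is called \textsl{full} if $P=x_3=N$.

\begin{lemma}\label{lem:dichotomy}
At a hole that is not full, $P\leq7$.
\end{lemma}

\begin{proof}
From \eqref{eq:square} and \eqref{eq:XP},
$$X_1Z=x_4+(a-1)x_2.$$
Fix a hole $y$ and put $p=P(y)$, $u=x_3(y)$. Since $P=X_1x_2$, exactly $N-p$ neighbours $z$ of $y$ have $x_2(z)=0$. At each of them $X_1Z(z)\leq1$. Now $Z(y)=p-2$ and $Z\geq-x_3$ everywhere, so
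$$p-3\leq X_1x_3(z)-u.$$
The right-hand side is nonnegative at every neighbour $z$ of $y$. Summing,
$$(N-p)(p-3)\leq X_1^2x_3(y)-Nu.$$
Applying $X_3$ to \eqref{eq:square} with $m=1$ gives
$$X_1^2x_3=2NO-X_2x_3+ax_3.$$
Together with Lemma~\ref{lem:local}, this yields
$$(N-p)(p-3)\leq2N-2u\leq4(N-p).$$
Hence $p\leq7$ or $p=N$. In the second case Lemma~\ref{lem:local} gives $u=N$.
\end{proof}

\begin{proposition}\label{prop:two}
If $n\equiv2\pmod 3$, then $n\in\{2,11\}$. A periodic tiling of dimension 11 is invariant under $3D_{11}$.
\end{proposition}

\begin{proof}
First assume $n\geq8$, that is, $N\geq16$. Let $\alpha$ be the mass of the full holes. At a full hole $D=2N-2$. By \eqref{eq:D}, $\alpha\leq1$ and the other holes contribute $(1-\alpha)(2N-2)$ to $\M(D)$. At those holes Lemma~\ref{lem:dichotomy} gives $(P-1)(P-2)\leq6D$. Thus \eqref{eq:D2} implies
\begin{multline*}
N^2-4N+2+\beta_1\\
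\leq\alpha(N-1)(N-2)+12(1-\alpha)(N-1).
\end{multline*}
If $y$ is full, then $y\pm3s\in\C$ for all $s\in S$. Since $P_2\geq x_6$, it follows that $\beta_1\geq\M(fx_6)\geq\alpha N$. Substituting,
$$(1-\alpha)(N^2-16N+14)\leq0.$$
Therefore $\alpha=1$.

As $\M(x_3)=N$, the function $x_3$ takes only the values 0 and $N$ outside a set of mass zero. Pass to a limit code in which this holds everywhere; this step is unnecessary if $\C$ is periodic. For $c\in\C$ and $s\in S$ one has $x_3(c+3s)\geq1$. Hence $c+3s+3t\in\C$ for all $t\in S$, and the tiling is invariant under $3D_n$. It gives a perfect ternary code of radius 2 and length $n\geq8$. By the classification of perfect codes over finite fields \cite{Tietavainen}, such a code has length 11.

It remains to exclude $n=5$, where $N=10$ and the holes have mass 41. By \eqref{eq:D}, those with $D>0$ have mass at most $18/3=6$. The others have mass at least 35, and at them $P\in\{1,2\}$. Congruence \eqref{eq:Q5} reads
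$$Q+x_5\equiv4P+2x_1\pmod 5.$$
So $Q+x_5\geq3$ at these holes, and $Q+x_5\geq1$ where $x_1=1$. This gives $\M(Q+x_5)\geq3\cdot35+10=115$, whereas $\M(Q+x_5)=110$.
\end{proof}

\subsection{Case $n\equiv0\pmod 3$}

Here $h$ is coprime to 3. For every power of two $m$, Lemma~\ref{lem:dilation} gives $x_{3m}\leq1$, and \eqref{eq:mod3} becomes
\begin{equation}\label{eq:zero}
P_m+x_{3m}\equiv x_m\pmod 3.
\end{equation}
Define
$$J_m=P_m(P_m-3)+2x_m+2x_{3m}.$$
The following lemma replaces the bound $\beta_m\leq N$ by an absolute one.

\begin{lemma}\label{lem:doubling}
For every power of two $m$, one has $J_m\geq0$ and $\M(J_m)=\beta_m\leq4$.
\end{lemma}

\begin{proof}
The product $P_m(P_m-3)$ is negative only for $P_m\in\{1,2\}$, where it equals $-2$. In that case \eqref{eq:zero} forces $x_m+x_{3m}\geq1$. Hence $J_m\geq0$, and \eqref{eq:PP} gives $\M(J_m)=\beta_m$.

Since $\M(f)=1$, the Cauchy--Schwarz inequality gives $\beta_m^2\leq\M(fP_{2m}^2)$. Therefore
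$$\beta_m(\beta_m-3)\leq\M(fJ_{2m})\leq\M(J_{2m})=\beta_{2m}.$$
Let $\beta\leq N$ be the supremum of all the $\beta_m$. Then $\beta(\beta-3)\leq\beta$, so $\beta\leq4$.
\end{proof}

\begin{proposition}\label{prop:zero}
If $n\equiv0\pmod 3$, then $n=3$.
\end{proposition}

\begin{proof}
The integer $N$ is a multiple of 6. Its five residues modulo 5 are considered separately. Unmarked congruences are modulo 5.

\medskip\noindent\textsl{Residue 0.} Here $N\geq30$, and \eqref{eq:R5} reads $R\equiv E+P_2+x_4+4f$. It follows that
$$R\geq E+P_2-4x_4-4f-2J_2.$$
Indeed, if $P_2\leq3$ and $x_4=f=0$, this is a consequence of the congruence. Otherwise the right-hand side is not positive, because $J_2\geq P_2$ when $P_2\geq4$. Taking means gives $h\leq4N+12$, which is false.

\medskip\noindent\textsl{Residue 1.} Here $N=6$ or $N\geq36$, and \eqref{eq:Q5} reads $Q+x_5\equiv2P$. It follows that
$$Q(Q-5)\geq-\tfrac43P-6(x_1+x_3+x_5).$$
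Indeed, the left-hand side is at least $-6$. By \eqref{eq:zero}, only the words with $x_1=x_3=x_5=0$ and $P\in\{0,3\}$ need to be checked. For them $Q\equiv0$ and $Q\equiv1$ respectively, and the inequality holds. Taking means and using \eqref{eq:QQ},
$$-2N^2-3N\geq-\tfrac43N^2-18N.$$
Hence $N\leq22$, so $N=6$.

\medskip\noindent\textsl{Residue 2.} Here $N\geq12$, $Q+x_5\equiv2O$ and $R\equiv P_2$. The function $W=Q+x_5-2O$ is a nonnegative multiple of 5, with $\M(W)=N-2$. Also $Q=X_1x_4\leq N$. Where $x_5=1$ one has $Q\equiv1$, and hence $Q\leq N-1$. Thus, on odd words,
$$(Q-1)(Q-2)\leq(N-1-2x_5)W.$$
By \eqref{eq:QQ}, the left-hand side has mean at least $N^2-4N+2$ over the odd words. Therefore $\M(x_5W)\leq N/2$. As $x_5W=x_5(Q-1)$,
$$\M(x_4R)=\M(x_5Q)\leq\tfrac32N.$$
On the other hand $R\geq x_4$, by the definition of $R$. If $R=1$, then $P_2=1$ or $P_2\geq6$. In the first case $x_2=1$ by \eqref{eq:zero}, and in the second $J_2\geq18$. Hence
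$$x_4R\geq2x_4-x_2x_4-\tfrac1{18}J_2.$$
By Lemma~\ref{lem:doubling}, $\M(x_4R)>2N-5$. The two bounds give $N<10$, a contradiction.

\medskip\noindent\textsl{Residue 3.} On odd words \eqref{eq:Q5} reads $Q+x_5\equiv3-2P+2x_1$. If $x_1=1$, then $P=1$ and this residue is 3. At a hole, \eqref{eq:zero} shows that $P\not\equiv1\pmod 3$. The values $P=0,2,3,5,6,8$ give the residues $3,4,2,3,1,2$. Thus $Q+x_5\geq3-P/3$ on all odd words. Taking means,
$$N^2+N\geq\tfrac76N^2+3,$$
which has no real solution.

\medskip\noindent\textsl{Residue 4.} Here $N\geq24$, and \eqref{eq:Q5} reads $Q+x_5\equiv P+x_1$. If $P\leq3$, then $Q+x_5\geq P$. If $P\geq4$, then $P^2\leq4J_1$. In both cases
$$PQ\geq P^2-3x_5-4J_1.$$
Taking means with \eqref{eq:PP}, \eqref{eq:PQ} and Lemma~\ref{lem:doubling},
$$N^2-6N\leq(N+1)\beta_1\leq4N+4,$$
which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}, each of the first two statements is equivalent to the existence of a tiling. Propositions~\ref{prop:one}, \ref{prop:two} and \ref{prop:zero} leave only $n\in\{1,2,3,11\}$, and Example~\ref{ex:codes} provides a tiling in each of these dimensions.

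By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:two}, a periodic code in $\Z^{11}$ is a translate of the tiling given by a perfect ternary code of radius 2. Delsarte and Goethals \cite{DG} proved that every such ternary code, linear or not, is obtained from the Golay code by a signed permutation of coordinates and a translation. These maps lift to isometries of $\Z^{11}$ that preserve $D_{11}$.
\end{proof}

\section{Error Correction and Diameter of $\mathcal G_q$}\label{sec:dense}

As in \cite{CM}, the codes of Theorem~\ref{thm:dense} are defined through Cayley graphs. Let $q\equiv1\pmod 6$ be a prime power, so that $-3$ is a nonzero square in $\F_q$. Write $\F_{q^2}=\F_q(\theta)$, where $\theta^2=\delta$ is a non-square of $\F_q$. The elements of trace $-1$ are
$$b_t=-\tfrac12(1+t\theta),\qquad t\in\F_q.$$

\begin{definition}
Let $\Gamma=\Z_3\times\F_{q^2}^*$. The graph $\mathcal G_q$ is the Cayley graph of $\Gamma$ with respect to the elements $(1,b_t)$ and their inverses. The code $\C_q$ is the kernel of the homomorphism $\phi:\Z^q\to\Gamma$ given by $\phi(e_t)=(1,b_t)$.
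\end{definition}

For $w=w_0+w_1\theta$ put
$$\Delta(w)=4w_1^2-(4w_0-1)/\delta.$$
In what follows, zero counts as a square.

\begin{lemma}\label{lem:product}
An element $w$ is a product $b_tb_{t'}$ if and only if $\Delta(w)$ is a square in $\F_q$, and then it determines the multiset $\{t,t'\}$. Moreover, for $\gamma\in\F_q^*$ and $\nu=1-\delta t^2$,
\begin{equation}\label{eq:Delta}
\Delta(\gamma/b_t)=\frac{\nu^2+8\gamma(1-2\gamma)\nu+16\gamma^2}{\delta\nu^2}.
\end{equation}
\end{lemma}

\begin{proof}
The equation $w=b_tb_{t'}$ says that $t+t'=4w_1$ and $tt'=(4w_0-1)/\delta$. The quadratic polynomial with these roots has discriminant $4\Delta(w)$. Formula \eqref{eq:Delta} follows from $\gamma/b_t=-2\gamma(1-t\theta)/\nu$.
\end{proof}

\begin{proposition}\label{prop:correction}
The code $\C_q$ has minimum distance at least 5.
\end{proposition}

\begin{proof}
A nonzero codeword of weight at most 4 gives an equality between a product of $i$ elements $b_t$ and a product of $j$ of them, with no common factor. Here $0<i+j\leq4$ and $i\equiv j\pmod 3$. Up to symmetry, $(i,j)$ is $(1,1)$, $(2,2)$ or $(3,0)$. The first case is impossible, and the second is excluded by Lemma~\ref{lem:product}.

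In the third case $\Delta(1/b_t)$ would be a square for some $t$. However, by \eqref{eq:Delta},
$$\Delta(1/b_t)=\frac{(3+\delta t^2)^2}{\delta\nu^2}.$$
The numerator is not zero, because $-3$ is a nonzero square. So this value is a non-square.
\end{proof}

\begin{proposition}\label{prop:diameter}
If $q\geq13$, then $\phi(B_3^q)=\Gamma$. That is, $\mathcal G_q$ has diameter at most 3.
\end{proposition}

\begin{proof}
By symmetry it is enough to reach the vertices $(1,\gamma)$ and $(0,\gamma)$, where $\gamma=g_0+g_1\theta\neq0$.

For $(1,\gamma)$, it suffices to find $t$ such that $\gamma b_t$ is a product $b_{t'}b_{t''}$. One has
$$\Delta(\gamma b_t)=(g_1+g_0t)^2+2g_1t+(2g_0+1)/\delta.$$
If $g_0=0$, this polynomial has degree 1 and takes the value 0. Otherwise it has the form $(g_0t+\lambda)^2+\mu$. It takes the value $(\mu+1)^2/4$ when $g_0t+\lambda=(\mu-1)/2$.

For $(0,\gamma)$ with $g_1\neq0$, the trace of $\gamma b_t$ is $-g_0-\delta g_1t$. It equals $-1$ for some $t$, and then $\gamma=b_{t'}/b_t$.

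The vertex $(0,1)$ is the identity, so only $(0,\gamma)$ with $\gamma\in\F_q\setminus\{0,1\}$ remains. As a polynomial in $\nu$, the numerator of \eqref{eq:Delta} has discriminant $256\gamma^3(\gamma-1)\neq0$. Hence it has a simple root different from 1. Consequently, as a polynomial $F(t)$ of degree 4, it also has a simple root. Let $\chi$ be the quadratic character of $\F_q$. Since $F$ is not a constant times a square, Weil's bound \cite[Theorem 5.41]{LN} gives
$$\Bigl|\sum_{t\in\F_q}\chi(F(t))\Bigr|\leq3\sqrt q<q.$$
Thus $\chi(F(t))\neq1$ for some $t$, and for this $t$ the value \eqref{eq:Delta} is a square. Then $\gamma$ is a product of three elements $b_t$, and the first coordinate is $3\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Proposition~\ref{prop:diameter}, $\phi$ is onto, so $\C_q$ has index $3(q^2-1)$. Its minimum distance is at least 5 and its covering radius is at most 3. Since $|B_2^q|<3(q^2-1)<|B_3^q|$, the covering radius is 3 and the minimum distance is at most 6.
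\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Quasi-perfect Lee codes}

The group $\Gamma$ has exponent $q^2-1$, so $\C_q$ is also a code over that alphabet. For $q=13$ it has 504 cosets, while the sphere has 365 words. By Dirichlet's theorem the family is infinite.

The constant $2/3$ is the limit of the method. Suppose that all the words of a linear code of radius 2 have coordinate sum divisible by 3. The words $0$ and $e_i-e_j$ have different syndromes, all in a subgroup of index 3. Hence the code has index at least $3(n^2-n+1)$.

Two questions suggested by \cite{CM} are not answered here. One is whether the density of 2-quasi-perfect codes can tend to 1. The other is whether 3-quasi-perfect codes exist in arbitrarily large dimensions.

\subsection{Related Problems}

Theorem~\ref{thm:main} settles Etzion's problem for distance 6 only. Its proof depends on identity \eqref{eq:square}, which makes $X_m^2f$ linear, and on the dilations by powers of 2. At distance 8 the corresponding identity is cubic. Moreover, the tile has $4n(n^2+2)/3$ words, an even number, so the dilation lemma gives nothing for powers of 2. That case seems to require a different idea.

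\end{document}
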